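\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\Bp}{\mathcal B^{+}(X)}
\newcommand{\tE}{\widetilde{\mathbb E}}
\newcommand{\tP}{\widetilde P}
\newcommand{\eps}{\varepsilon}
\newcommand{\kp}{\kappa}
\newcommand{\val}{\operatorname{val}}

\title{\bf On the number of drift conditions needed for rates of transience of Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mao and Song characterized geometric transience of a $\psi$-irreducible Markov chain by one Lyapunov function, and algebraic transience of integer order $\ell$ by $\ell+1$ functions. For every log-concave rate we determine the least number of Lyapunov functions in a necessary and sufficient drift criterion. This number is $1$, $2$, $3$ or infinite, and we give an explicit criterion whenever it is finite. For algebraic transience of any real order $\ell>0$ three functions suffice, and two suffice only if $\ell=1$. For stretched exponential rates no finite number suffices, although two functions characterize every rate up to a power. As an application, algebraic transience of a skip-free chain is expressed by one explicit series.
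\end{abstract}

\section{Introduction}

Geometric ergodicity is equivalent to a single drift condition \cite{MT}. For slower rates, the exact criterion of Tuominen and Tweedie \cite{TT} involves an infinite sequence of functions. The one-function conditions of Jarner and Roberts \cite{JR} and of Douc, Fort, Moulines and Soulier \cite{DFMS} are sufficient conditions. In continuous time, Bernou \cite{B} gave an exact criterion with a time-dependent function and asked whether the dependence on time can be removed.

For transient chains, geometric rates go back to Vere-Jones \cite{VJ} and Tweedie \cite{T}. Mao and Song \cite{MS} characterized geometric transience, and algebraic transience of integer order, by return times and by drift conditions on a general state space. For a single state, return time characterizations were given by Zhang, Zhao and Wang \cite{ZZW} for the product of a geometric rate, an integer power and a concave function, and by Lo, Menshikov and Wade \cite{LMW} for real powers. The latter paper treats chains with asymptotically zero drift, and Liu, Li and Li \cite{LLL} treat block-structured chains. We know of no exact criterion with finitely many functions for non-integer orders, and of no lower bound on the number of functions. This paper settles both questions for all log-concave rates.

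We use the setting of \cite{MS}. The chain $\Phi=\{\Phi_n:n\in\Z_+\}$ has a stochastic or sub-stochastic kernel $P$ on a space $X$ with a countably generated $\sigma$-field. It is $\psi$-irreducible, $\psi$ is maximal, and $\Bp$ is the family of sets of positive $\psi$-measure. Sets and functions on $X$ are measurable, and functions vanish once the chain is killed. Put $\tau_A=\inf\{n\ge1:\Phi_n\in A\}$. A nonempty set $S$ is \emph{absorbing} if $P(x,X\setminus S)=0$ on $S$; then $\psi(X\setminus S)=0$. We write $f\asymp g$ if $f/g$ lies between two positive constants.

Let $\LL$ be the class of nondecreasing $r:\Z_+\to[1,\infty)$ with $r(0)=1$ and $\log r$ concave. Such a rate is submultiplicative, and we always factor it as
\[
r(n)=\kp^n s(n),\qquad \kp=\lim_{n\to\infty}r(n+1)/r(n)\ge1 .
\]
Then $s\in\LL$ and $\log s(n)=o(n)$. The notion of $r$-transience (Definition \ref{def}) is the $\ell$-transience of \cite{MS} when $r(n)=(1+n)^\ell$. Geometric transience is $\kp^n$-transience for some $\kp>1$, and is characterized by one function in \cite[Theorem 2.2]{MS}. The algebraic counterpart is the following.

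\begin{thm}[{\cite[Theorem 3.2]{MS}}]\label{ms}
Let $\ell\ge1$ be an integer. Then $\Phi$ is $\ell$-transient if and only if there are $A\in\Bp$, constants $b<1$ and $d<\infty$, and functions $W_0,\dots,W_\ell\ge0$, finite at some point, such that, with $W_{\ell+1}=0$,
\[
PW_i\le W_i-(\ell-i)W_{i+1}\ \text{ on }A^c,\qquad
W_i\ge1,\ \ PW_0\le d,\ \ PW_\ell\le b\ \text{ on }A .
\]
\end{thm}

We show that for every real $\ell\ge1$ this system can be replaced by
\begin{equation}\label{three}
PW\le W-1_A,\qquad PY\le Y-W,\qquad PZ\le Z-W^{2-\ell}Y^{\ell-1}.
\end{equation}
More generally, three functions characterize $r$-transience whenever $s$ is \emph{doubling}, that is, $\sup_n s(2n)/s(n)<\infty$. If $s$ is not doubling, as for $r(n)=\exp(n^\alpha)$ with $0<\alpha<1$, then no pointwise relation between finitely many functions and their images under $P$ can characterize it. Theorem \ref{number} gives the exact number of functions for every $r\in\LL$.

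Section \ref{s2} contains the criteria, and Section \ref{s3} proves that they use as few functions as possible. Section \ref{s4} treats the skip-free chain.

\section{Transience at a given rate}\label{s2}

We consider doubling rates, nearly linear rates and arbitrary rates in turn.

\subsection{Doubling rates}

\begin{defn}\label{def}
Let $r\in\LL$. The chain $\Phi$ is \emph{$r$-transient} if $X$ is covered, up to a $\psi$-null set, by countably many sets $A_i\in\Bp$ with $\sup_{x\in A_i}\sum_{n\ge1}r(n)P^n(x,A_i)<\infty$.
\end{defn}

The exact criteria share the following condition.

\medskip\noindent
(\textbf{D})\quad There are an absorbing set $S$, a set $A\in\Bp$ with $A\subset S$, and a function $W:S\to(0,\infty)$ such that $\kp PW\le W-1_A$ on $S$.
\medskip

If $s$ is doubling, we fix any $p>1$ and $D\ge1$ such that
\begin{equation}\label{doub}
s(n)\le D(n/m)^p s(m),\qquad 1\le m\le n,
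\end{equation}
and define
\[
\varphi(y)=\sup_{n\ge1}\frac{s(n)^{1/p}-y}{n},\qquad y\ge0 .
\]
This function is finite, nonnegative, convex and nonincreasing. It is strictly positive if $s$ is unbounded.

\begin{thm}\label{main}
For $r\in\LL$, statements $(1)$--$(3)$ are equivalent.

$(1)$ For some $A\in\Bp$, $\ \sup_{x\in A}\sum_{n\ge1}r(n)P^n(x,A)<\infty$.

$(2)$ For some $A\in\Bp$,
\[
\sup_{x\in A}\E_x[\kp^{\tau_A};\tau_A<\infty]<1,\qquad
\sup_{x\in A}\E_x[r(\tau_A);\tau_A<\infty]<\infty .
\]

$(3)$ The chain $\Phi$ is $r$-transient.

\noindent If $s$ is doubling, they are also equivalent to the following.

$(4)$ Condition {\rm(\textbf{D})} holds, and there are $Y,Z:S\to[0,\infty)$ such that on $S$
\[
\kp PY\le Y-W\varphi(Y/W),\qquad
\kp PZ\le Z-(Y-\kp PY)(Y/W)^{p-1},\qquad Z\ge W(Y/W)^p .
\]
If $s$ is bounded, they are equivalent to {\rm(\textbf{D})} alone.
\end{thm}

\begin{cor}\label{alg}
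Let $\ell\ge1$ be real. Then $\Phi$ is $\ell$-transient if and only if there are an absorbing set $S$, a set $A\in\Bp$ with $A\subset S$, and finite functions $W>0$ and $Y,Z\ge0$ satisfying \eqref{three} on $S$.
\end{cor}

\begin{rem}
(1) The same $r$, and in particular the same $\kp$, occurs in all four statements. The case of bounded $s$ belongs to the classical $R$-theory \cite{VJ,T}.

(2) For $s(n)=(1+n)^\ell$ with $0<\ell<1$ one can take $p=2$, and then $\varphi(y)\asymp(1+y)^{1-2/\ell}$.

(3) Any nondecreasing doubling function $s\ge1$ is comparable to a member of $\LL$, namely $(1+g)^p$ with $g$ as in \eqref{g}. So log-concavity is no restriction for doubling rates.
\end{rem}

The proof uses three lemmas. The first is a version of a covering argument in \cite{T} and \cite[Section 2.1]{MS}.

\begin{lem}\label{cover}
Let $r\in\LL$ and $A\in\Bp$. If $U=\sum_{n\ge0}r(n)P^n1_A$ is finite at some point, then $\{U<\infty\}$ is absorbing and $\Phi$ is $r$-transient.
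\end{lem}

\begin{proof}
Since $r$ is nondecreasing, $PU\le U$, so $\{U<\infty\}$ is absorbing. By irreducibility it is the union of the sets $A_{mk}=\{U\le k,\ P^m1_A\ge1/k\}$, $m,k\ge1$. On $A_{mk}$ we have $\sum_nr(n)P^n1_{A_{mk}}\le kP^mU\le k^2$. Discard those $A_{mk}$ which are $\psi$-null.
\end{proof}

Under (\textbf{D}), the Doob transform $\tP(x,dy)=\kp P(x,dy)W(y)/W(x)$ is sub-stochastic on $S$. A transform of this kind is also used in \cite{LMW}. Let $\widetilde\P_x$ and $\tE_x$ refer to the chain with kernel $\tP$, and let $\zeta\ge1$ be the time at which it is killed.

\begin{lem}\label{doob}
$(1)$ If {\rm(\textbf{D})} holds and $\tE_xs(\zeta)<\infty$ for some $x\in S$, then $\Phi$ is $r$-transient.

$(2)$ If $A$ satisfies Theorem $\ref{main}(1)$, then {\rm(\textbf{D})} holds with $S=\{U<\infty\}$ and $W=\sum_{n\ge0}\kp^nP^n1_A$, and $\tE_xs(\zeta)<\infty$ for all $x\in S$.
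\end{lem}

\begin{proof}
We have $W(x)\widetilde\P_x(\zeta>n)=\kp^nP^nW(x)$. Hence
\[
W(x)\widetilde\P_x(\zeta=n+1)=\kp^nP^n(W-\kp PW)(x)\ge\kp^nP^n(x,A),
\]
and so $U(x)\le W(x)\tE_xs(\zeta-1)$. Lemma \ref{cover} now gives (1). In (2), we have $0<W\le U$ and $W-\kp PW=1_A$ on $S$. Thus $U(x)=W(x)\tE_xs(\zeta-1)$, and it remains to note that $s(\zeta)\le s(1)s(\zeta-1)$.
\end{proof}

The next inequality is known in harmonic analysis. See Cascante, Ortega and Verbitsky \cite{COV} for the dyadic case and Tanaka and Terasawa \cite{TaTe} for general filtrations. We include a proof.

\begin{lem}\label{cov}
Let $p\ge1$, and let $\xi_n,y_n\ge0$ be adapted to a filtration $(\F_n)$, with $\E[\sum_{k\ge n}\xi_k\mid\F_n]\le y_n$. Then
\[
\E\Big(\sum_n\xi_n\Big)^p\le C_p\,\E\sum_n\xi_ny_n^{p-1}.
\]
\end{lem}

\begin{proof}
By monotone convergence we may assume that the $\xi_n$ are bounded and that finitely many are nonzero. Put $\Sigma=\sum_k\xi_k$, $\Sigma_n=\sum_{k\le n}\xi_k$ and $T_n=\sum_{k\ge n}\xi_k$. If $p\le2$, use $\Sigma^p\le p\sum_n\xi_nT_n^{p-1}$ and the conditional Jensen inequality. If $p>2$, then
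\[
\Sigma^p\le p\sum_k\xi_k\Sigma_k^{p-1}\le p(p-1)\sum_k\xi_k\sum_{n\le k}\xi_n\Sigma_n^{p-2}
=p(p-1)\sum_n\xi_n\Sigma_n^{p-2}T_n .
\]
Take expectations and replace $T_n$ by $y_n$. By H\"older's inequality and $\sum_n\xi_n\Sigma_n^{p-1}\le\Sigma^p$,
\[
\E\Sigma^p\le p(p-1)(\E\Sigma^p)^{\frac{p-2}{p-1}}\Big(\E\sum_n\xi_ny_n^{p-1}\Big)^{\frac1{p-1}}.\qedhere
\]
\end{proof}

We also record that
\begin{equation}\label{eta}
\inf_{m\ge1}s(2m)/s(m)^2=0\qquad\text{if $s$ is unbounded.}
\end{equation}
Otherwise $\log s(2m)-c\ge2(\log s(m)-c)$ for some $c$ and all $m\ge1$. Iterating from an $m$ with $\log s(m)>c$ contradicts $\log s(n)=o(n)$.

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{cover} gives $(1)\Rightarrow(3)$, and $(3)\Rightarrow(1)$ is immediate. The assertion on bounded $s$ follows from Lemma \ref{doob}.

$(1)\Rightarrow(2)$. Take $W$ as in Lemma \ref{doob}(2). For some $a\ge1$, the set $B=\{x\in A:a\le W(x)<a+1/2\}$ belongs to $\Bp$. Optional stopping of the supermartingale $\kp^nW(\Phi_n)$, $n\ge1$, gives
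\[
a\,\E_x[\kp^{\tau_B};\tau_B<\infty]\le\kp PW(x)=W(x)-1\le a-1/2,\qquad x\in B .
\]
Since $\P_x(\tau_B=n)\le P^n(x,A)$, the set $B$ satisfies (2).

$(2)\Rightarrow(1)$. Let $b<1$ and $M<\infty$ be the two suprema. We find a submultiplicative $\bar r\asymp r$ with
\[
\theta:=\sup_{x\in A}\E_x[\bar r(\tau_A);\tau_A<\infty]<1 .
\]
If $s$ is bounded, take $\bar r(n)=\kp^n$. Otherwise take $\bar r(n)=\kp^ns(N+n)/s(N)$, which belongs to $\LL$. By log-concavity, $s(N+n)/(s(N)s(n))$ is nonincreasing in $N$ and in $n$. Splitting at $\tau_A=m$, we get for $N\ge m$
\[
\theta\le\frac{s(N+m)}{s(N)}\,b+\frac{s(2m)}{s(m)^2}\,M .
\]
Choosing $m$ by \eqref{eta} and then $N$ large makes $\theta<1$. By the strong Markov property, the $k$th return to $A$ contributes at most $\theta^k$ to $\sum_n\bar r(n)P^n(x,A)$ for $x\in A$. This proves (1).

$(4)\Rightarrow(3)$. We may assume that $s$ is unbounded. Put $y=Y/W$, $z=Z/W$ and $\xi=y-\tP y$. Then
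\begin{equation}\label{yz}
\xi\ge\varphi(y),\qquad \tP z\le z-\xi y^{p-1},\qquad z\ge y^p\qquad\text{on }S .
\end{equation}
Fix $x\in S$ and work under $\widetilde\P_x$. Write $y_n=y(\Phi_n)$, $\xi_n=\xi(\Phi_n)$, $y^*=\sup_ny_n$ and $\Sigma=\sum_n\xi_n$. Since $(y_n)$ is a nonnegative supermartingale with mean decrements $\xi_n$, both $y^*$ and $\Sigma$ are a.s.\ finite. As $\zeta\varphi(y^*)\le\Sigma$, so is $\zeta$, and the definition of $\varphi$ gives
\begin{equation}\label{path}
s(\zeta)^{1/p}\le y^*+\zeta\varphi(y^*)\le y^*+\Sigma .
\end{equation}
By \eqref{yz}, $\tE_xy_n^p\le z(x)$ and $\tE_x\sum_n\xi_ny_n^{p-1}\le z(x)$. Thus $(y_n)$ is uniformly integrable. It tends to $0$, so
\[
y_n=\tE_x\Big[\sum_{k\ge n}\xi_k\,\Big|\,\F_n\Big]\le\tE_x[\Sigma\mid\F_n].
\]
Lemma \ref{cov} gives $\Sigma\in L^p$, and Doob's maximal inequality then gives $y^*\in L^p$. Now apply \eqref{path} and Lemma \ref{doob}(1).

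$(1)\Rightarrow(4)$. Take $S$ and $W$ as in Lemma \ref{doob}(2), and set
\begin{equation}\label{g}
g(0)=0,\qquad g(n)=D^{1/p}\inf_{m\ge1}s(m)^{1/p}(1+n/m),\quad n\ge1 .
\end{equation}
Then $g$ is concave and nondecreasing, and $s(n)\le g(n)^p\le2^pDs(n)$ for $n\ge1$ by \eqref{doub}. Concavity gives $g(n)-g(m)\le n(g(m)-g(m-1))$, so $\varphi(g(m))\le g(m)-g(m-1)$ for $m\ge1$. Put $y(x)=\tE_xg(\zeta)$. By Jensen's inequality,
\[
\xi(x):=y(x)-\tP y(x)=\tE_x[g(\zeta)-g(\zeta-1)]\ge\tE_x\varphi(g(\zeta))\ge\varphi(y(x)).
\]
Next, $y_n\le M_n:=\tE_x[g(\zeta)\mid\F_n]$. The Markov property and the inequalities of H\"older and Doob yield
\begin{equation}\label{energy}
\begin{aligned}
\tE_x\sum_{n<\zeta}\xi_ny_n^{p-1}&=\tE_x\sum_{n<\zeta}\big(g(\zeta-n)-g(\zeta-n-1)\big)y_n^{p-1}\\
&\le\tE_x\Big[g(\zeta)\sup_nM_n^{p-1}\Big]\le\Big(\frac p{p-1}\Big)^{p-1}\tE_xg(\zeta)^p<\infty .
\end{aligned}
\end{equation}
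Hence $z(x)=\tE_x[g(\zeta)^p+\sum_{n<\zeta}\xi_ny_n^{p-1}]$ is finite and satisfies \eqref{yz}. Take $Y=Wy$ and $Z=Wz$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{alg}]
In terms of $y=Y/W$ and $z=Z/W$, the last two inequalities in \eqref{three} read $\tP y\le y-1$ and $\tP z\le z-y^{\ell-1}$. They imply $\tE_x\zeta\le y(x)$ and $\tE_x\sum_{n<\zeta}y_n^{\ell-1}\le z(x)$. Lemma \ref{cov}, with $\xi_n=1_{\{n<\zeta\}}$ and $p=\ell$, gives $\tE_x\zeta^\ell<\infty$, and Lemma \ref{doob}(1) applies.

Conversely, take $W$ from Lemma \ref{doob}(2), $y(x)=\tE_x\zeta$ and $z(x)=\tE_x\sum_{n<\zeta}y_n^{\ell-1}$. If $\ell=1$ then $z=y$. If $\ell>1$, the computation \eqref{energy} with $g(n)=n$ and $p=\ell$ shows that $z$ is finite. With $G=\sum_{n\ge0}P^n$, this solution is
\begin{equation}\label{minimal}
W=G1_A,\qquad Y=GW,\qquad Z=G\big(W^{2-\ell}Y^{\ell-1}\big).
\end{equation}
\end{proof}

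\subsection{Nearly linear rates}

For rates close to $\kp^nn$, one of the three functions can be saved. Write $u(n)=s(n)/n$.

\begin{defn}
The function $s$ is \emph{nearly linear} if there are integers $1\le t_0<t_1<\cdots$ and a constant $K\ge1$ such that
\[
\sum_kt_k/t_{k+1}<\infty,\qquad u(m)\le Ku(n)\quad\text{for all $k$ and all } m,n\in[t_k,t_{k+1}].
\]
\end{defn}

Such an $s$ is unbounded and doubling. The condition holds if $s(n)\asymp n\log^\beta(e+n)$ with $\beta\in\R$, and fails if $s(n)\asymp n^\ell$ with $\ell\ne1$. It resembles Lorentz's condition for an Orlicz space to be a Lorentz space \cite{L}.

Let $\delta\le1/(2K)$ be the positive constant, depending only on $K$, chosen in the proof of Lemma \ref{compare} below. After discarding finitely many $t_k$ we have $\sum_kt_k/t_{k+1}\le\delta$. Put $a_k=s(t_k)$ and $u_k=u(t_k)$, so that $a_{k+1}\ge2a_k$. Let $\chi$ be the continuous function on $[0,\infty)$ with $\chi(a_k)=u_k$ which is constant on $[0,a_0]$ and affine on each $[a_k,a_{k+1}]$. Then $\Theta(w)=w+\chi(w)$ is increasing, because $\Theta(a_k)\le2a_k<\Theta(a_{k+1})$.

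\begin{thm}\label{two}
Let $r\in\LL$ with $s$ nearly linear. Then $\Phi$ is $r$-transient if and only if {\rm(\textbf{D})} holds and some $V:S\to[0,\infty)$ has $PV<\infty$ and
\[
\kp PV\le V-W\chi(\kp PV/W)\qquad\text{on }S .
\]
\end{thm}

\begin{lem}\label{compare}
Let $\zeta$ be a bounded stopping time. Let $v_n\ge0$ be adapted and integrable, with $v_0$ constant and $v_n=0$ on $\{n\ge\zeta\}$. Put $w_n=\E[v_{n+1}\mid\F_n]$ and $J=\E s(\zeta)$. If $v_n\ge\Theta(w_n)$ on $\{n<\zeta\}$ for all $n$, then $J\le C(a_0+v_0)$. If $v_n=\Theta(w_n)$ there, then also $v_0\le C(a_0+J)$. The constant $C$ depends only on $K$.
\end{lem}

\begin{proof}
All constants here depend only on $K$. The quantity $I=\E\sum_{n<\zeta}\chi(w_n)$ is at most $v_0$, and equals $v_0$ in the second case. Define
\[
i_n=\min\{k:w_n\le a_k\},\quad j_n=\min\{l:n<t_l\},\quad N_{kl}=\E\,\#\{n<\zeta:i_n=k,\ j_n=l\}.
\]
Then $\chi(w_n)/u_{i_n}\in[1/K,K]$. If $t_{l-1}<m\le t_l$, the sum $\sum_{n<m}u_{j_n}$ is at most $2a_{l-1}+mu_l\le(2+K)s(m)$. It is at least $s(m)/(2K)$, since $j_n\in\{l-1,l\}$ for at least half of the terms. If $m\le t_0$, both the sum and $s(m)$ are at most $a_0$. Therefore
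\begin{equation}\label{IJ}
I\asymp\sum_{k,l}u_kN_{kl},\qquad a_0+J\asymp a_0+\sum_{k,l}u_lN_{kl}.
\end{equation}
The terms with $|k-l|\le1$ in the two sums are comparable. We bound the others.

If $k\ge l+2$, Markov's inequality and $\E w_n\le v_0$ give $N_{kl}\le t_lv_0/a_{k-1}$. Let $l\ge k+2$. The supermartingale $v_n\wedge\Theta(a_k)$ has mean decrement at least $\Theta(w_n)-w_n\ge u_k/K$ on $\{n<\zeta,\ i_n=k\}$. Its mean at time $t_{l-1}$ is at most $2a_k\P(\zeta>t_{l-1})\le2a_kJ/a_{l-1}$. Hence $N_{kl}\le2Kt_kJ/a_{l-1}$. In both cases, with $m=k\wedge l$ and $h=|k-l|\ge2$,
\[
(u_k+u_l)N_{kl}\le4K^{h+1}(v_0+J)\frac{t_m}{t_{m+h-1}}\le4K^{h+1}\delta^{h-2}(v_0+J)\frac{t_m}{t_{m+1}} .
\]
These terms add up to at most $16K^3\delta(v_0+J)$. So \eqref{IJ} gives, with $C_1$ independent of $\delta\le1/(2K)$,
\[
J\le C_1(a_0+I)+C_1\delta(v_0+J),\qquad I\le C_1(a_0+J)+C_1\delta(v_0+J).
\]
Choose $\delta\le1/(2C_1)$.
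\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
With $v=V/W$ the condition reads $v\ge\Theta(\tP v)$. If it holds, apply Lemma \ref{compare} under $\widetilde\P_x$ to $\zeta\wedge N$ and $v_n=v(\Phi_n)1_{\{n<\zeta\wedge N\}}$. Letting $N\to\infty$ gives $\tE_xs(\zeta)<\infty$, and Lemma \ref{doob}(1) applies.

Conversely, take $S$ and $W$ from Lemma \ref{doob}(2). The bounded functions $v^{(0)}=0$ and $v^{(N+1)}=\Theta(\tP v^{(N)})$ on $S$ increase with $N$. The second part of Lemma \ref{compare}, applied to $v_n=v^{(N-n)}(\Phi_n)1_{\{n<\zeta\wedge N\}}$, gives $v^{(N)}(x)\le C(a_0+\tE_xs(\zeta))$. Their limit $v$ is therefore finite and satisfies $v=\Theta(\tP v)$.
\end{proof}

\subsection{Arbitrary rates}

Geometric transience specifies the rate only up to a power. In that weaker sense every rate has a criterion with two functions. For $0\le\theta\le1$ put $r^*(\theta)=\sup_{n\ge1}r(n)\theta^n$.

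\begin{thm}\label{power}
Let $r\in\LL$. If $\Phi$ is $r^2$-transient, there are an absorbing set $S$, a set $A\in\Bp$ with $A\subset S$, and $W,V:S\to(0,\infty)$ such that on $S$
\begin{equation}\label{nash}
PW\le W-1_A,\qquad PV\le V,\qquad V\ge W\,r^*(PW/W).
\end{equation}
Conversely, \eqref{nash} implies $r^c$-transience for all $0<c<1/2$. In particular, $\Phi$ is $r^c$-transient for some $c>0$ if and only if \eqref{nash} can be solved for some positive power of $r$.
\end{thm}

\begin{proof}
Let $A$ satisfy Theorem \ref{main}(1) for $r^2$. Put $V=\sum_{m\ge0}r(m)^2P^m1_A$, $S=\{V<\infty\}$ and $W=\sum_{m\ge0}r(m)P^m1_A$. The first two inequalities are clear. Log-concavity gives $r(n)r(m-1)^n\le r(m)^{n+1}$ for $m,n\ge1$. By H\"older's inequality,
\begin{equation}\label{hold}
PW\le r(n)^{-1/n}V^{1/n}W^{1-1/n},\qquad n\ge1,
\end{equation}
which is equivalent to the third inequality.

The converse follows the pattern of Nash's argument for heat kernels. Fix $x\in S$ and let $\alpha_k=P^kW(x)$, a positive nonincreasing sequence. Apply $P^k$ to \eqref{hold} and use H\"older's inequality. For $k<n$ this gives $\alpha_{k+1}/\alpha_k\le(V(x)/(r(n)\alpha_n))^{1/n}$. Multiplying over $k<n$, we obtain
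\[
\sum_{k\ge n}P^k(x,A)\le\alpha_n\le\big(V(x)W(x)/r(n)\big)^{1/2},\qquad n\ge1 .
\]
Grouping the $k$ with $2^j\le r(k)<2^{j+1}$ shows that $\sum_kr(k)^cP^k(x,A)<\infty$ for $c<1/2$. Now use Lemma \ref{cover}.
\end{proof}

\section{The least number of Lyapunov functions}\label{s3}

For the lower bounds we allow any pointwise relation between $V$ and $PV$.

\begin{defn}
A \emph{criterion with $d$ functions} is an arbitrary family $\mathcal C$ of subsets of $\{0,1\}\times\R^d\times\R^d$. A chain \emph{satisfies} it if there are $\Omega\in\mathcal C$, an absorbing set $S$, a set $A\in\Bp$ with $A\subset S$, and $V:S\to\R^d$ such that
\[
P|V|(x)<\infty,\qquad\big(1_A(x),V(x),PV(x)\big)\in\Omega,\qquad x\in S .
\]
Let $N(r)$ be the least $d\ge1$ for which some criterion with $d$ functions is satisfied by exactly those $\psi$-irreducible chains that are $r$-transient. Put $N(r)=\infty$ if there is none.
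\end{defn}

The choice of $\Omega$ accounts for free constants, such as those in Theorem \ref{ms}. No positivity, monotonicity or regularity is required.

\begin{thm}\label{number}
For every $r\in\LL$,
\[
N(r)=\begin{cases}
1,& s\text{ is bounded};\\
2,& s\text{ is nearly linear};\\
3,& s\text{ is doubling and unbounded, but not nearly linear};\\
\infty,& s\text{ is not doubling}.
\end{cases}
\]
The same values hold if criteria are tested only on irreducible stochastic matrices on countable sets.
\end{thm}

\begin{rem}
For $\ell$-transience the number is $2$ if $\ell=1$, and $3$ for every other $\ell>0$. Thus the count $\ell+1$ in Theorem \ref{ms} is optimal exactly for $\ell=1,2$. For $r(n)=\exp(n^\alpha)$ with $0<\alpha<1$, some loss of rate, as in Theorem \ref{power}, is unavoidable with any finite number of functions.
\end{rem}

We shall construct an $r$-transient chain whose values of $(V,PV)$, for any $V$, are reproduced by a chain that is not $r$-transient. Both chains are assembled from finite pieces.

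A \emph{block} is an irreducible nonnegative matrix $Q$ on a finite set $B\ni0$ whose rows, except possibly that of $0$, have sum at most $1$. The weight of a path is the product of the entries along it. Let $f_n$ be the total weight of the paths from $0$ that first return to $0$ at step $n$, and put
\[
\val(Q)=\sum_ns(n)f_n,\qquad |Q|=\val(Q)+Q(0,B).
\]
These are finite, since $Q$ restricted to $B\setminus\{0\}$ has spectral radius less than $1$.

Given $V:B\to\R^d$, a \emph{$V$-copy} of $Q$ is a block $Q'$ on a set $B'$ with a surjection $\pi:B'\to B$ such that $\pi^{-1}(0)=\{0\}$, the image of $Q'(0,\cdot)$ under $\pi$ is $Q(0,\cdot)$, and $Q'(V\circ\pi)=(QV)\circ\pi$. Consider the following property of $s$.

\medskip\noindent
(\textbf{B}$_d$)\quad For every $M$ there is a block $Q$ such that every $V:B\to\R^d$ admits a $V$-copy $Q'$ with $\val(Q')\ge M|Q|$.

\begin{lem}\label{glue}
If {\rm(\textbf{B}$_d$)} holds, no criterion with at most $d$ functions characterizes $r$-transience among irreducible stochastic matrices on countable sets.
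\end{lem}

\begin{proof}
For $m\ge1$ take a block $Q_m$ on $B_m$ for $M=2^m$, and rescale its row at $0$ so that $|Q_m|=2^{-m-1}$. Join the sets $B_m$ at $0$ and add states $z_1,z_2,\dots$. Define a stochastic matrix $P$ as follows.
\begin{itemize}
\item From $z_n$, go to $0$ with probability $2^{-n-3}/r(n+1)$, and otherwise to $z_{n+1}$.
\item From $0$, use $\kp^{-1}\sum_mQ_m(0,\cdot)$ and send the remaining mass to $z_1$.
\item From $x\in B_m\setminus\{0\}$, use $\kp^{-1}Q_m(x,\cdot)$ and send the remaining mass to $z_{n_m}$.
\end{itemize}
This matrix is irreducible, and $\E_{z_n}[r(\tau_0+1);\tau_0<\infty]\le2^{-n-2}$. The probability of staying in $B_m\setminus\{0\}$ for $n$ steps is $O(\kp^{-n}\theta_m^n)$ with $\theta_m<1$, so the time to leave it has a finite $r$-moment. By submultiplicativity, we can take the $n_m$ so large that the excursions meeting $\{z_n\}$ contribute at most $1/4$ to $\E_0[r(\tau_0);\tau_0<\infty]$. The other excursions contribute $\sum_m\val(Q_m)\le1/2$. By Theorem \ref{main}(2), $P$ is $r$-transient.

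Suppose that $P$ satisfies a criterion with $\Omega$, $A$ and $V$. By irreducibility, $S$ is the whole space. For each $m$ take a $(V-V(z_{n_m}))$-copy $Q_m'$ of $Q_m$ with $\val(Q'_m)\ge1/2$. Build $P'$ from the $Q'_m$ in the same way, with the same $n_m$, and let $\pi$ fix each $z_n$. On $B_m\setminus\{0\}$ we have
\[
PV=V(z_{n_m})+\kp^{-1}Q_m\big(V-V(z_{n_m})\big),
\]
and likewise for $P'$. Hence $P'(V\circ\pi)=(PV)\circ\pi$ everywhere. So the irreducible stochastic matrix $P'$ satisfies the criterion with $\Omega$, $\pi^{-1}(A)$ and $V\circ\pi$. But $\sum_nr(n)(P')^n(0,0)\ge\sum_m\val(Q'_m)=\infty$, so $P'$ is not $r$-transient.
\end{proof}

\begin{lem}\label{blockA}
If $s$ is unbounded, then {\rm(\textbf{B}$_1$)} holds. If $s$ is not doubling, then {\rm(\textbf{B}$_d$)} holds for every $d$.
\end{lem}

\begin{proof}
(a) Put $R=\log s$. We claim that for every $K>0$ there are integers $h\ge1$ and $T\ge dh$ with
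\begin{equation}\label{curv}
2R(T)-R(T-h)-R(T+h)\ge2K .
\end{equation}
For $d=1$ this is \eqref{eta}, with $T=h$. Suppose that the claim fails for some $d$ and $K$. The increments $\Delta_j(h)=R((j+1)h)-R(jh)$ then satisfy $0\le\Delta_{j-1}(h)-\Delta_j(h)<2K$ for $j\ge d$. With $K'=4K(d+1)$ we get
\[
\Delta_d(2h)=\Delta_{2d}(h)+\Delta_{2d+1}(h)\ge2\Delta_d(h)-K' .
\]
Since $\Delta_d(h)=o(h)$, iteration forces $\Delta_d(h)\le K'$ for all $h$. Then $R(2dh)-R(dh)\le dK'$ for all $h$, and so the monotone function $s$ is doubling. This proves the claim.

With $\lambda=(R(T+h)-R(T-h))/2\ge0$, concavity and \eqref{curv} give
\begin{equation}\label{peak}
s(T+jh)\le s(T)e^{\lambda j-K},\qquad1\le|j|\le d .
\end{equation}

(b) For $0\le i,j\le d$ let
\[
\alpha_i=\frac{e^{\lambda(d-i)}}{s(T)},\qquad\beta_j=\frac{e^{\lambda(j-d)}}{2(d+1)} .
\]
The case $j=-d$ of \eqref{peak} shows that $\alpha_i\le e^{-K}$. Define $Q$ using disjoint deterministic paths. From $0$, enter with weight $\alpha_i$ a path which reaches a state $x_i$ at time $T-(d-i)h+1$. From $x_i$, go to $y_j$ with weight $\beta_j$ for each $j\ne i$. From $y_j$, a path leads to $0$ in $(d-j)h+1$ steps.

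The excursion through $x_i$ and $y_j$ has length $T+(i-j)h+3$. By \eqref{peak} it contributes at most $s(3)e^{-K}/(2(d+1))$ to $\val(Q)$. Hence $|Q|\le(d+1)(1+s(3))e^{-K}$.

Given $V$, the $d+1$ vectors $\beta_jV(y_j)\in\R^d$ are linearly dependent. Write $\sum_jc_j\beta_jV(y_j)=0$ with $\max_j|c_j|=c_i=1$ for some $i$. Add $c_j\beta_j/2$ to the entry $(x_i,y_j)$ for every $j$. The row sum stays below $1$ and positive entries stay positive, so this is a $V$-copy $Q'$ on the same set. It has an excursion through $x_i$ and $y_i$, and therefore
\[
\val(Q')\ge\alpha_i\beta_is(T)/2=\frac1{4(d+1)} .
\]
Since $K$ is arbitrary, (\textbf{B}$_d$) follows.
\end{proof}

The last construction exchanges frequent short delays with rare long delays of the same mean.

\begin{lem}\label{blockB}
If $s$ is doubling and unbounded, but not nearly linear, then {\rm(\textbf{B}$_2$)} holds.
\end{lem}

\begin{proof}
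Constants depend only on $s$, unless a subscript $K$ is shown.

(a) \emph{One level.} Let $T\ge1$ and $1/\eps\ge8$ be integers, let $b\in\{0,1/4\}$, and put $a=a(b)=(\eps+b)/(2-2\eps)\le1/4$. Consider a state $x$ and a deterministic path of $T$ states from $y$ to $y^*$, with transition probabilities
\[
\begin{array}{c|ccc}
 &x&y&\text{exit}\\\hline
x&1/2-a&a&1/2\\
y^*&b&1-\eps-b&\eps
\end{array}
\]
A \emph{sojourn} is a run from $x$ until exit; let $\sigma$ be its length. The two balance equations show that, for both values of $b$,
\begin{equation}\label{visits}
\text{the mean numbers of visits to $x$ and $y^*$ are $2-2\eps$ and $1$.}
\end{equation}
The number of visits to $x$ is dominated by a geometric variable of mean $2$. The number of visits to $y$ is positive with probability $\rho=(\eps+b)/(1+b)$, and is then geometric with mean $1/\rho$. Thus, by \eqref{doub}, the quantities $m(b)=\E s(\sigma)$ satisfy
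\begin{equation}\label{mb}
m(1/4)\asymp s(T),\qquad m(0)\asymp1+\eps s(T/\eps).
\end{equation}

(b) \emph{Choice of levels.} Fix a large $K$. Put $t_0=1$, and let $t_{i+1}$ be the least number $2^jt_i$, $j\ge1$, with $u(2^jt_i)/u(t_i)\notin[1/K,K]$. By doubling, $u(n)\asymp_Ku(t_i)$ on $[t_i,t_{i+1}]$, and $\eps_i=t_i/t_{i+1}\le1/8$ if $K$ is large. Since $s$ is not nearly linear, the sequence does not terminate and $\sum_i\eps_i=\infty$.

Use (a) with $T=t_i$ and $\eps=\eps_i$. Let $m_i$ be the smaller of $m(0)$ and $m(1/4)$, attained at $b=b_i$, and let $m_i'$ be the larger. For large $i$, \eqref{mb} reads $m(1/4)\asymp t_iu(t_i)$ and $m(0)\asymp t_iu(t_{i+1})$. So for large $i$, with some $c>0$,
\begin{equation}\label{mi}
m_i'\ge cKm_i,\qquad m_i\asymp_Ks(t_i)\asymp_K\eps_is(t_{i+1}).
\end{equation}
Choose $\Lambda_0\ge1$ with $e^{\Lambda/32}\ge cK\Lambda$ for all $\Lambda\ge\Lambda_0$. We select finitely many large indices and relabel them $1,\dots,L$. Put $w_k=\eps_k$ for $k<L$ and $w_L=1$, and let
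\[
q_k=\frac{m_k/w_k}{m_{k+1}/w_{k+1}}\quad(k<L),\qquad q_L=0 .
\]
The selection can be made so that
\begin{equation}\label{select}
\Lambda:=\sum_{k<L}\eps_k\ge\Lambda_0,\qquad m_{k+1}\ge2^{p+1}m_k,\qquad\sum_kq_k\le\frac1{256}.
\end{equation}
Indeed, if $\eps_i\not\to0$, take widely separated indices with $\eps_i$ bounded below, and use $m_i\to\infty$. If $\eps_i\to0$, choose a parity along which $\sum\eps_i$ diverges. Starting far out, take consecutive indices of that parity until their sum first reaches $\Lambda_0$. By \eqref{mi}, $m_i/m_{i+2}\to0$, and the ratio $q$ for the pair $i,i+2$ is $O_K(\eps_{i+1}\eps_{i+2})=o(\eps_{i+2})$. The sum of these ratios is therefore as small as we wish. In both cases take the last index sufficiently far beyond the others.

(c) \emph{The block.} Take one level as in (a) for each $k\le L$, with $b=b_k$, and put $x_0=0$. At level $k$, suppressing the subscript on $a,b,\eps$, let $Q$ have the rows
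\[
\begin{array}{c|cccc}
 &x_k&y_k&x_{k+1}&x_{k-1}\\\hline
x_k&1/2-a&a&q_k/2&1/2\\
y_k^*&b&1-\eps-b&q_k\eps&\eps
\end{array}
\]
The only entry from $0$ is $Q(0,x_1)=w_1/m_1\le1$. The row sums will be corrected in (e). A sojourn at level $k$ has the law described in (a), and ends with a step up of weight $q_k$ or a step down of weight $1$. Moreover,
\begin{equation}\label{tel}
Q(0,x_1)\,q_1\cdots q_{k-1}\,m_k=w_k .
\end{equation}

Consider the successive levels of an excursion whose highest level is $k$. Suppose that it steps $h_j\ge1$ times from $j$ to $j+1$ for $j<k$, where $h_0=1$, and put $H=\sum_{j<k}(h_j-1)$. The sequence of levels is determined by the order of the departures from each level, the last of which is downwards. So the number of such sequences is at most
\[
\prod_{j=1}^{k-1}\binom{h_j+h_{j-1}-1}{h_j}\le\prod_{j=1}^{k-1}4^{(h_j-1)+(h_{j-1}-1)}\le16^H .
\]
There are at most $H+2$ sojourns at each level. The sum of all their lengths is therefore at most the maximum of $2^{k-j+1}(H+2)\sigma$ over the sojourns, where $j$ is the level of the sojourn. By \eqref{doub} and \eqref{select}, the mean of $s(\text{length of the excursion})$, given the sequence of levels, is at most
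\[
C(H+2)^{p+1}\sum_{j\le k}2^{p(k-j)}m_j\le C'2^Hm_k .
\]
Summing over the $h_j$ and over $k$, and using \eqref{tel} and \eqref{select}, we obtain
\begin{equation}\label{honest}
\val(Q)\le C'\sum_kw_k\prod_j(1-32q_j)^{-1}\le C''\Lambda .
\end{equation}

(d) \emph{The copy.} Let $V$ take values in $\R^2$. Replace every state other than $0$ by an ascending and a descending version. An excursion starts in the ascending versions, and passes permanently to the descending versions at its first step down. For each $k<L$, choose a linear relation
\[
c_0\big(V(x_k)-V(y_k)\big)+c_+q_kV(x_{k+1})+c_-V(x_{k-1})=0
\]
with $c_0\ge0$ and $\max(c_0,|c_+|,|c_-|)=1$. Adding a multiple of $\mathbf c=(c_0,-c_0,c_+q_k,c_-)$ to a row in (c) does not change $QV$. We modify one version of level $k$, according to the following two cases.

\emph{Case 1: one of $c_+,c_-$ lies outside $[-\eps,\ \eps/(2\eps+2b)]$.} Call it $c_*$. Put $\theta=-1/8$ if $c_*<0$, and $\theta=a/2$ otherwise. Then $|\theta|\le1/8$ and $\theta c_*\ge\eps/8$. Add $\theta\mathbf c$ to the row of $x_k$, in the ascending version if $c_*$ is $c_+$, and in the descending version otherwise. The mass that each row keeps inside the level is unchanged, and $x_k$ is visited at least once. So the total weight of leaving that version upwards, respectively downwards, is multiplied by at least $1+\eps_k/8$.

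\emph{Case 2: both lie in that interval.} Then $|c_\pm|\le1/2$, so $c_0=1$. Put $b'=1/4-b$. In the ascending version, add $(b'-b)\mathbf c$ to the row of $y_k^*$ and subtract $(b'-b)\mathbf c/(2-2\eps)$ from the row of $x_k$. Inside the level, this replaces $b$ by $b'$ and $a(b)$ by $a(b')$. By \eqref{visits}, the total weights of leaving upwards and downwards are still $q_k$ and $1$. Each of the four exit entries keeps at least half of its value, since $(b'-b)c_\pm\ge-\eps/2$ and $|(b'-b)c_\pm|\le1/8$. Hence the sojourns which end downwards, each weighted by $s(\sigma)$, have total weight at least $m'_k/2$.

In both cases the entries stay nonnegative, and the entries $(x_k,y_k)$ and the exit entries stay positive. So the resulting matrix $Q'$ is irreducible, and $Q'(V\circ\pi)=(QV)\circ\pi$. Count only the excursions which go straight up to a level $k$ and straight down, where $k$ is in Case 2 or $k=L$. By \eqref{mi} and \eqref{tel},
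\begin{equation}\label{cheat}
\val(Q')\ge\frac{cK}2\sum_{k\text{ in Case 2}}\eps_k+\prod_{k\text{ in Case 1}}\Big(1+\frac{\eps_k}8\Big)\ge\frac{cK\Lambda}4 .
\end{equation}
For the last inequality, note that one of the two cases carries at least half of $\Lambda$. If it is Case 1, the product is at least $e^{\Lambda/32}$.

(e) \emph{Row sums.} Put $\gamma(x_k)=16^k$ for $k\ge0$, and $\gamma=2\cdot16^k$ on the path from $y_k$ to $y_k^*$, in both versions. Multiply each entry $(z,z')$ of $Q$ and $Q'$ by $\gamma(z')/\gamma(z)$. This leaves $\val$ unchanged, and turns the matrix built in (d) for $\gamma V$ into one that matches $V$.

Before this change, each entry $(x_k,y_k)$ is at most $3/8$, and the exit entries of $x_k$ are at most $q_k$ and $1$. Its new row sum is thus at most $1/2+3/8+16q_k+1/16\le1$. If $\bar b$ is the entry $(y_k^*,x_k)$, then the exit entries of $y_k^*$ are at most $(2\eps+\bar b)q_k$ and $2\eps+\bar b$. Its new row sum is at most $1-\eps-\bar b/2+(2\eps+\bar b)/16\le1$. The row of $0$ has sum at most $16$.

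We have obtained blocks, and \eqref{honest} and \eqref{cheat} give $\val(Q')\ge cK|Q|/(4C''+64)$. Since $K$ is arbitrary, (\textbf{B}$_2$) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{number}]
Theorem \ref{main} gives $N(r)=1$ for bounded $s$ and $N(r)\le3$ for doubling $s$. Theorem \ref{two} gives $N(r)\le2$ for nearly linear $s$. By Lemmas \ref{glue} and \ref{blockA}, $N(r)\ge2$ if $s$ is unbounded, and $N(r)=\infty$ if $s$ is not doubling. Lemmas \ref{glue} and \ref{blockB} give the remaining bound $N(r)\ge3$. All the lower bounds use only irreducible stochastic matrices on countable sets.
\end{proof}

\section{Application to the skip-free chain on $\Z_+$}\label{s4}

Let $P=(p_{ij})$ be an irreducible stochastic matrix on $\Z_+$ with $p_{ij}=0$ for $j\ge i+2$. In \cite[Section 4.2]{MS}, $\ell$-transience is characterized for integer $\ell$ through a recursion in $\ell$. Corollary \ref{alg} removes the recursion and allows real $\ell$. As in that paper, put
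\[
p_n^{(k)}=\sum_{i\le k}p_{ni},\qquad F_j^{(j)}=1,\qquad F_n^{(j)}=\frac1{p_{n,n+1}}\sum_{k=j}^{n-1}p_n^{(k)}F_k^{(j)}\quad(n>j),
\]
and define
\[
G_{ij}=\frac1{p_{j,j+1}}\sum_{n\ge i\vee j}F_n^{(j)},\qquad Y_i=\sum_{j\ge0}G_{ij}G_{j0}.
\]

\begin{thm}
Let $\ell\ge1$ be real. The skip-free chain is $\ell$-transient if and only if all $G_{i0}$ and $Y_i$ are finite and
\[
\sum_{i\ge0}G_{0i}\,G_{i0}^{\,2-\ell}\,Y_i^{\,\ell-1}<\infty .
\]
\end{thm}

\begin{proof}
We first recall the standard computation showing that $G_{ij}=\sum_{n\ge0}P^n(i,j)$; compare \cite{CZ}. For $N\ge j$, let $v_i$ be the mean number of visits to $j$, starting from $i\le N+1$, before $N+1$ is reached. Then $v_{N+1}=0$, and the differences $d_n=v_n-v_{n+1}$ satisfy
\[
p_{n,n+1}d_n-\sum_{k<n}p_n^{(k)}d_k=1_{\{n=j\}},\qquad0\le n\le N .
\]
Thus $d_n=0$ for $n<j$, and $d_n=F_n^{(j)}/p_{j,j+1}$ for $n\ge j$. Sum over $i\le n\le N$ and let $N\to\infty$.

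With $A=\{0\}$, the functions in \eqref{minimal} are therefore $W(i)=G_{i0}$ and $Y(i)=Y_i$, and $Z(0)$ is the series in the statement. If the chain is $\ell$-transient, then $\{0\}$ satisfies Theorem \ref{main}(1), so these functions are finite by the proof of Corollary \ref{alg}. Conversely, if $W$, $Y$ and $Z(0)$ are finite, then $PZ\le Z$ and irreducibility make $Z$ finite everywhere. The three functions satisfy \eqref{three}, and Corollary \ref{alg} applies.
\end{proof}

\begin{thebibliography}{99}
\bibitem{B} A. Bernou, On subexponential convergence to equilibrium of Markov processes, arXiv:2004.12826.
\bibitem{COV} C. Cascante, J. M. Ortega and I. E. Verbitsky, Nonlinear potentials and two weight trace inequalities for general dyadic and radial kernels, \emph{Indiana Univ. Math. J.} 53 (2004).
\bibitem{CZ} M.-F. Chen and Y.-H. Zhang, Unified representation of formulas for single birth processes, \emph{Front. Math. China} 9 (2014).
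\bibitem{DFMS} R. Douc, G. Fort, E. Moulines and P. Soulier, Practical drift conditions for subgeometric rates of convergence, \emph{Ann. Appl. Probab.} 14 (2004), 1353--1377.
\bibitem{JR} S. F. Jarner and G. O. Roberts, Polynomial convergence rates of Markov chains, \emph{Ann. Appl. Probab.} 12 (2002), 224--247.
\bibitem{LLL} Y. Liu, W. Li and X. Li, On geometric and algebraic transience for block-structured Markov chains, \emph{J. Appl. Probab.} 57 (2020).
\bibitem{LMW} C. H. Lo, M. V. Menshikov and A. R. Wade, Strong transience for one-dimensional Markov chains with asymptotically zero drifts, \emph{Stochastic Process. Appl.} 170 (2024), 104260.
\bibitem{L} G. G. Lorentz, Relations between function spaces, \emph{Proc. Amer. Math. Soc.} 12 (1961).
\bibitem{MS} Y.-H. Mao and Y.-H. Song, On geometric and algebraic transience for discrete-time Markov chains, arXiv:1301.1182.
\bibitem{MT} S. P. Meyn and R. L. Tweedie, \emph{Markov Chains and Stochastic Stability}, Springer, 1993.
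\bibitem{TaTe} H. Tanaka and Y. Terasawa, Positive operators and maximal operators in a filtered measure space, arXiv:1204.6600.
\bibitem{TT} P. Tuominen and R. L. Tweedie, Subgeometric rates of convergence of $f$-ergodic Markov chains, \emph{Adv. Appl. Probab.} 26 (1994).
\bibitem{T} R. L. Tweedie, $R$-theory for Markov chains on a general state space I, II, \emph{Ann. Probab.} 2 (1974).
\bibitem{VJ} D. Vere-Jones, Geometric ergodicity in denumerable Markov chains, \emph{Quart. J. Math. Oxford} 13 (1962).
\bibitem{ZZW} H. Zhang, M. Zhao and L. Wang, The first returning speed and the last exit speed of a type of Markov chain, arXiv:1101.1161.
\end{thebibliography}

\end{document}
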